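# The Topological Economy Principle for Annuli, and Lower Bounds for Complexity of Toroidal 3-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact orientable irreducible 3-manifold with incompressible boundary. We prove that, for any system of disjoint essential annuli in $M$, some minimal spine meets each annulus in a single core circle. Matveev's complexity is therefore exactly additive under cutting along annuli, once the pieces are marked by the cores. This gives a formula for the complexity of the exterior of every composite knot. For a closed manifold, we prove that one curve can be drilled out of each torus of an incompressible system without increasing the complexity, provided that no complementary piece is an $I$-bundle. The result is a lower bound for the complexity in terms of the marked pieces, with no multiplicative or additive loss.

**Contents**

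- §1. Introduction
- §2. Upper bounds
- §3. Lower bound for manifolds with essential annuli
- §4. Lower bound for closed manifolds

## §1. Introduction

### 1.1. Brief outlook

The complexity $c(M)$ of a compact 3-manifold is additive under connected sums and boundary connected sums [14]. For incompressible surfaces other than spheres and discs, Matveev's method gives only an inequality: cutting does not increase the complexity. The inequality ignores how the pieces are glued together. For instance, all torus bundles are cut into $T^2\times I$, which has complexity zero.

Anisov [1] proposed to obtain lower bounds by studying the graphs in which a spine meets incompressible tori. His program ends with a *topological economy principle* [1, Conjecture 5]: some minimal spine meets each torus of the geometric decomposition in a single $\theta$-curve. In a closed manifold, no smaller intersection is possible. The principle would make the complexity a sum of contributions from pieces with marked boundary. Martelli and Petronio [13] developed a theory of such pieces, and suggested that their splitting into bricks always refines the JSJ decomposition.

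Much has been learned about lower bounds since then. There are exact values for some infinite families, beginning in the closed case with [8]. There are estimates up to a constant factor for elliptic and Sol manifolds [11], and inequalities for submanifolds obtained by crushing [2]. For the complexity of a pair (manifold, link), Pervova and Petronio [17] proved additivity along spheres that meet the link twice, under a mild restriction; see also [5]. In that theory the meridians of the link are part of the data from the start. To the author's knowledge, no general exact cutting formula for $c(M)$ has been published for surfaces of Euler characteristic zero.

We prove two results in this direction.

- Theorem 1 is the economy principle for annuli. It holds for any number of annuli, separating or not, and for boundary of any genus. The pieces are arbitrary; in particular, they may be solid tori or handlebodies.
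- Theorem 2 concerns closed manifolds. After drilling a suitable curve out of each torus, the complexity has not increased and the economy principle holds exactly.

Anisov's conjecture for closed manifolds is not proved here. What is missing is explained in §4.4.

Both proofs start by cutting a spine along a normal surface, as in [14]. The difficulty is to pay for the marking. A normal surface may pass many times through the neighbourhood of one vertex, and each passage of a marking curve could create a new vertex. We choose the curves so that each old vertex is responsible for at most one new vertex, in all the pieces together.

For annuli, the curve is pushed to one end. This idea comes from the combing of surface triangulations along an oriented arc, used by Mosher [16] and by Disarlo and Parlier [3]. Normal annuli in handle decompositions were used by Lackenby [10] to estimate crossing numbers of composite knots. For tori, the curves are found by an intermediate value argument and attached to the spine as in the inflations of Jaco and Rubinstein [7].

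The rest of §1 contains the definitions, the statements and their first consequences. In §2 we construct spines of marked manifolds. Theorem 1 is proved in §3, and Theorem 2 in §4.

### 1.2. Definitions

We work in the PL category. All 3-manifolds are compact and orientable. Let $K_4$ be the complete graph on four vertices.

**Definition 1.** A compact polyhedron is *almost simple* if the link of each point embeds in $K_4$. It is *simple* if each link is a circle, a $\theta$-graph or $K_4$. A point whose link is $K_4$ is a *vertex*.

**Definition 2.** A *marked manifold* is a pair $(N,\gamma)$, where $N$ is a 3-manifold without closed components and $\gamma\subset\partial N$ is a finite union of disjoint circles. A *spine* of $(N,\gamma)$ is an almost simple polyhedron $P\subset N$ such that:

- $P\cap\partial N=\gamma$;
- $P$ is a product $\gamma\times I$ in a collar of $\partial N$;
- $N$ collapses onto $P$.

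The *complexity* $c(N,\gamma)$ is the least number of vertices of a spine. A spine attaining it is *minimal*.

The number $c(N,\gamma)$ is the sum of the complexities of the components. For $\gamma=\varnothing$ it is Matveev's complexity $c(N)$. The complexity of a closed manifold is that of the manifold with an open ball removed; removing further balls does not change it [14]. Markings by $\theta$-curves were introduced by Martelli and Petronio, see [13].

**Definition 3.** A properly embedded annulus is *essential* if it is incompressible and boundary incompressible. Let $A\subset M$ be a union of disjoint essential annuli, and let $N$ be obtained by cutting $M$ along $A$. Each annulus leaves two copies in $\partial N$. Let $\gamma$ consist of one core circle in each copy. We say that $(N,\gamma)$ is obtained by *splitting* $M$ along $A$.

**Theorem 1.** *Let $M$ be an irreducible 3-manifold with nonempty incompressible boundary. Let $(N,\gamma)$ be obtained by splitting $M$ along a union $A$ of disjoint essential annuli. Then*
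$$c(M)=c(N,\gamma).$$
*Moreover, $M$ has a minimal spine that meets each component of $A$ transversally in one core circle.*

Now let $M$ be closed and irreducible. Let $T_1,\dots,T_m$ be disjoint incompressible tori, $m\ge1$, cutting $M$ into pieces $N_i$. Choose an essential simple closed curve $\alpha_j$ in each $T_j$. We use the following notation:

- $M_\alpha$ is the exterior of $\alpha_1\cup\dots\cup\alpha_m$;
- $\gamma_i$ is the union of the copies of the $\alpha_j$ in $\partial N_i$;
- $N_i(\alpha)$ is the closed manifold obtained by Dehn filling $N_i$ along $\gamma_i$.

**Theorem 2.** *Suppose that no $N_i$ is an $I$-bundle over the torus or the Klein bottle. Then the curves $\alpha_j$ can be chosen so that*
$$c(M)\ \ge\ c(M_\alpha)\ =\ \sum_i c(N_i,\gamma_i)\ \ge\ \sum_i c\bigl(N_i(\alpha)\bigr).$$

The essential point is that the same slope is used on both sides of each torus. Thus the bound depends on the gluing maps.

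### 1.3. Example: composite knots

For a knot $K\subset S^3$ with exterior $E(K)$ and meridian $\mu$, put $m(K)=c(E(K),\mu)$.

**Corollary 1.** *For nontrivial knots $K_1,\dots,K_n$ with $n\ge2$,*
$$c\bigl(E(K_1\#\cdots\#K_n)\bigr)=m(K_1)+\dots+m(K_n).$$

*Proof.* The $n$ decomposing annuli are essential. They split the exterior into the pairs $(E(K_i),\mu)$ and a solid torus marked by $n$ longitudes. The last piece has a spine without vertices, namely the product of a circle with a tree that has $n$ leaves and valences at most 3. Apply Theorem 1. ∎

The summands need not be prime. Hence $m(K)=\frac12c(E(K\#K))$ for every nontrivial $K$, the invariant $m$ is additive, and $m(K)=c(E(K))$ for every composite $K$. In particular,
$$c\bigl(E(K\#K')\bigr)=c\bigl(E(K)\bigr)+c\bigl(E(K')\bigr)$$
whenever $K$ and $K'$ are composite.

**Corollary 2.** *Let $K$ be a connected sum of $p$ trefoils, $q$ figure-eight knots and $r$ copies of the knot $5_2$, with any chiralities, where $p+q+r\ge2$. Then*
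$$c(E(K))=p+3q+4r.$$

*Proof.* These three knots are edges of one-vertex triangulations of $S^3$ with 1, 3 and 4 tetrahedra respectively [9]. Remove a small open disc from the 2-cell of the dual spine that meets the knot. This gives the upper bounds 1, 3, 4 for $m$.

Conversely, adding a meridian disc to a spine of a meridionally marked knot exterior gives a spine of the pair (3-sphere, knot) in the sense of [6]. By the census in [6], a nontrivial prime knot in $S^3$ has positive complexity in that sense. Moreover, a hyperbolic knot has complexity at least 3, and only one has complexity 3. This gives the matching lower bounds. ∎

For comparison, the trefoil exterior has complexity 0 and the figure-eight exterior has complexity 2.

**Remark 1.** In manifolds with boundary, the $\theta$-curves of [1, Conjecture 5] sometimes have to be replaced by circles. Suppose that a minimal spine of $E(4_1\#4_1)$ met both JSJ tori transversally in $\theta$-curves. Its parts in the two figure-eight exteriors could then be glued into a spine, with at most 6 vertices, of a closed manifold with hyperbolic JSJ pieces. This is impossible, since closed manifolds of complexity at most 8 are graph manifolds (Matveev and Fomenko, see [12]).

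**Remark 2.** Let $M$ be a Seifert manifold with nonempty boundary, other than the solid torus. Vertical essential annuli cut off fibred solid tori $V_i$ around the exceptional fibres. What remains is a circle bundle marked by fibres, and it has a vertical spine without vertices. So
$$c(M)=\sum_i c(V_i,\text{regular fibre}).$$
Thus $c(M)$ does not depend on the base surface, and it has the same additive form as the upper bound of Fominykh and Wiest [4].

## §2. Upper bounds

### 2.1. Gluing along annuli

**Lemma 1.** *Let $(N,\gamma)$ be obtained by splitting $M$ along $A$. Every spine $P$ of $(N,\gamma)$ gives a spine of $M$ that has the same number of vertices and meets each annulus in one core circle. In particular, $c(M)\le c(N,\gamma)$.*

*Proof.* Write $M=N\cup(A\times I)$, and let $\gamma_0$ be the union of the cores of $A$. The product $A\times I$ collapses, starting from $\partial A\times I$, onto $(A\times\partial I)\cup(\gamma_0\times I)$. Then collapse $N$ onto $P$. The result is $P\cup(\gamma_0\times I)$. ∎

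### 2.2. Graphs on the boundary of a ball

**Lemma 2.** *Let $\Delta$ be a nonempty finite graph with valences at most 3 in the boundary of a 3-ball $B$. Suppose that $\partial B\setminus\Delta$ has $r\le4$ components. Then $B$ collapses onto an almost simple polyhedron $R$ which equals $\Delta\times I$ in a collar of $\partial B$. The polyhedron $R$ has at most one vertex, and it has none if $r\le3$.*

*Proof.* Join the components of $\Delta$ by arcs to obtain a connected graph $\Delta'$ with valences at most 3 and the same number $r$. Delete pendant edges of $\Delta'$ repeatedly, and call the result $\Delta_0$. This graph is a point if $r=1$ and a circle if $r=2$. For $r=3,4$ it has $2r-4$ trivalent vertices; we ignore bivalent ones.

Choose a component $f$ of $\partial B\setminus\Delta_0$ as follows.

- If $r\le2$, take any component.
- If $r=3$, take one whose closure contains an edge joining the two trivalent vertices.
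- If $r=4$, some trivalent vertex is joined by edges to two other, distinct, trivalent vertices. Any two edges at a trivalent vertex are consecutive on the boundary of a complementary component. So we can take $f$ whose closure contains at least three of the four trivalent vertices.

In a collar $\partial B\times[0,1]$, with $\partial B=\partial B\times0$, put
$$R'=\bigl((\partial B\setminus f)\times1\bigr)\cup\bigl(\Delta_0\times[0,1]\bigr)\cup\bigl(\Delta'\times[0,\tfrac12]\bigr).$$
The ball $B$ collapses onto $R'$ in three steps. First collapse it onto the union of $\Delta'\times[0,1]$ and the inner ball. Next remove $(\Delta'\setminus\Delta_0)\times(\frac12,1)$, starting from the leaves. Finally collapse the inner ball through $f\times1$.

Now collapse away $(\Delta'\setminus\Delta)\times[0,\frac14)$, and call the result $R$. At heights below 1, all links of $R$ embed in a $\theta$-graph. At height 1 they embed in $K_4$. The whole of $K_4$ occurs only at trivalent vertices of $\Delta_0$ that are not in the closure of $f$. ∎

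### 2.3. Spines from handle decompositions

We consider handle decompositions without 3-handles, with the terminology of [15]. Handles of index 0, 1, 2 are *balls*, *beams* and *plates*. A ball meets the beams in *islands* and the plates in *bridges*. The components of the remaining part of its boundary are *lakes*.

Let $(N,\gamma)$ be a marked manifold with such a decomposition. Suppose that every ball has an island, that $\gamma$ misses the plates, and that $\gamma$ meets each beam $D^2\times I$ in arcs of the form $\mathrm{point}\times I$.

**Definition 4.** The *marks* of an island are the ends of bridges and the points of $\gamma$ on its boundary. The *regions* of a ball $X$ are the components of $(\partial X\cap\partial N)\setminus\gamma$.

**Lemma 3.** *Suppose that every island has at most three marks and every ball has at most four regions. Then $c(N,\gamma)$ is at most the number of balls with exactly four regions.*

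*Proof.* In each plate take the core disc. In each beam $D^2\times I$ take the product of $I$ with the cone in $D^2$ on the marks, representing a bridge by its midpoint. If there are no marks, the cone is a point.

These sets and $\gamma$ meet the boundary of each ball $X$ in a nonempty graph $\Delta_X$ with valences at most 3. Every component of $\partial X\setminus\Delta_X$ contains a region of $X$. So Lemma 2 applies and gives a polyhedron $R_X\subset X$.

Collapse the plates, then the beams, and then the balls onto the chosen sets. Their union is almost simple, meets $\partial N$ in $\gamma$, and is a product near $\gamma$. Its only vertices are those of the $R_X$. ∎

## §3. Lower bound for manifolds with essential annuli

In this section $M$, $A$ and $(N,\gamma)$ are as in Theorem 1. We prove that $c(N,\gamma)\le c(M)$.

### 3.1. Normal annuli

The manifold $M$ has a minimal spine $P$ that is simple. To see this, take a minimal spine and collapse it as far as possible. If it has a one-dimensional edge, the disc dual to that edge cuts off a ball from $M$. Delete the edge and the part of the spine in this ball, and repeat. Since $M$ is not a ball, we end with a simple spine. No vertices have been added.

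Triangulate $P$ and thicken its simplices to a handle decomposition of $M$. On each ball, the islands and bridges form a thickened subdivision of a circle, a $\theta$-graph or $K_4$. Accordingly, the ball has two, three or four lakes, all of them discs. **Exactly $c(M)$ balls have four lakes.** Each bridge is adjacent to two distinct lakes. The boundary of each island meets two or three distinct lakes, in arcs that we call *shores*.

We use the normalization theorem for handle decompositions [15, Definition 3.4.1 and Theorem 3.4.7]. Since $M$ is irreducible with incompressible boundary and $A$ is essential, $A$ can be isotoped so that the following conditions hold.

- **(N1)** $A$ meets each plate in discs parallel to its core, each beam in *strips* of the form $\mathrm{arc}\times I$, and each ball in *elementary discs*.
- **(N2)** The boundary of an elementary disc runs along each bridge at most once and meets each lake in at most one arc. It never meets both a bridge and a lake adjacent to that bridge.
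- **(N3)** No arc of $A$ in an island has both ends on the same bridge or on the same shore.

The *short sides* of a strip are its two arcs in islands. Each *long side* lies on $\partial A$ or on a plate.

The following consequence of (N2) will be used several times.

> $(*)$ If an elementary disc $D$ runs along a bridge, then the two lakes adjacent to this bridge are disjoint from $D$ and lie on opposite sides of it.

Cutting the handles along $A$ gives a handle decomposition of $N$. We call its balls *pieces*. The words "lake" and "shore" will always refer to the decomposition of $M$. If an elementary disc $D$ lies in the boundary of a piece $X$, then *beyond $D$* means "disjoint from $D$ and on the side opposite to $X$".

### 3.2. Circles in the annuli

In each annulus choose one boundary circle. Let $a$ be the union of the chosen circles, and put $b=\partial A\setminus a$.

Call a strip *returning* if both its long sides lie on $a$. Such a strip cuts off a disc from $A$. Let $C$ be the union of $a$, all returning strips, and the discs they cut off. Then each component of $A\setminus C$ is a half-open annulus containing a circle of $b$.

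Let $\gamma_0$ be the frontier in $A$ of a thin regular neighbourhood of $C$. It consists of one core circle in each annulus. We take $\gamma$ to be the two copies of $\gamma_0$ in $\partial N$.

By construction, $\gamma_0$ misses the plates. It passes through each strip at most once, lengthwise, and only if exactly one long side of the strip lies on $a$. In particular:

> $(**)$ If $\gamma_0$ crosses an island arc whose ends are both on $\partial A$, then this arc joins $a$ to $b$.

Let $D$ be an elementary disc not contained in $C$. Its boundary is not contained in $C$, since otherwise its interior would be a component of $A\setminus C$. So $D\cap C$ is a union of disjoint arcs of $\partial D$. Each of them contains a *lake arc* of $D$, that is, an arc in which $D$ meets a lake. The curve $\gamma_0$ cuts off from $D$ thin collars of the components of $D\cap C$. We call the rest of $D$ its *main part*. If $D\subset C$, the main part is $D$ itself.

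**Definition 5.** An elementary disc is *isolated* if its main part contains no lake arc.

**Lemma 4.** *An isolated disc runs along a bridge.*

*Proof.* Suppose that $D$ runs along no bridge. Then $\partial D$ consists alternately of island arcs and lake arcs. If $D$ is isolated, then $D\not\subset C$ and all its lake arcs lie on $a$. So all its island arcs are short sides of returning strips. Hence $\partial D\subset C$, which we have excluded. ∎

**Lemma 5.** *Every island of the decomposition of $N$ has at most three marks.*

*Proof.* Such an island $Y$ is cut out of an island of $M$ by arcs of $A$. If $Y$ has marks, their number equals the number of components of $(\partial Y\cap\partial N)\setminus\gamma$. We assign distinct shores to these components.

By (N3), each shore meets $Y$ in a connected set or not at all. To a component that meets a shore, assign such a shore.

Any other component is part of an arc $\delta$ of $A$ that ends on a bridge. An arc gives at most one such component: it is crossed by $\gamma_0$ at most once, and only if it has an end on a shore. By (N2), the two shores next to that bridge are disjoint from $\delta$, and by (N3) they lie on opposite sides of it. Assign the one that $\delta$ separates from $Y$.

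Distinct components receive distinct shores, and there are at most three shores. ∎

**Lemma 6.** *A piece $X$ has at most as many regions as the ball of $M$ containing it has lakes. If $X$ has four regions, then:*

1. *distinct lakes that meet $X$ do so in distinct regions;*
2. *beyond each elementary disc $D\subset\partial X$ there is at most one lake, and there is none unless $D$ is isolated.*

*Proof.* A lake is a disc, and it meets each elementary disc in at most one arc. So its intersection with $X$ is connected or empty. Each lake that meets $X$ therefore determines one region.

Any other region is the main part of an isolated disc $D\subset\partial X$. By Lemma 4 and $(*)$, some lake lies beyond $D$. Let one such lake correspond to this region. Lakes beyond different discs of $\partial X$ are different, and they do not meet $X$.

We have obtained a surjection from a subset of the lakes onto the set of regions. If there are four regions, this map is defined on all four lakes and is a bijection. Both assertions follow. ∎

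The next lemma is the reason why no vertex is counted twice.

**Lemma 7.** *A ball of $M$ contains at most one piece with four regions.*

*Proof.* Suppose that it contains two such pieces, $X$ and $X'$. By Lemma 6 the ball has four lakes, so its islands and bridges form a subdivided $K_4$. Let $D\subset\partial X$ be the elementary disc that separates $X$ from $X'$.

By Lemma 6(2) for $X$, at most one lake disjoint from $D$ lies on the side of $X'$. Apply the same assertion to $X'$ and to the disc of $\partial X'$ facing $X$. It shows that at most one lake disjoint from $D$ lies on the side of $X$. In particular, $D$ meets at least two lakes.

*Case 1: $D$ runs along a bridge.* By $(*)$, the lakes $v,w$ adjacent to this bridge lie on opposite sides of $D$. Hence $D$ is isolated, by Lemma 6(2), and it meets exactly the other two lakes $u,u'$.

By (N2), every bridge used by $D$ belongs to the edge of $K_4$ between $v$ and $w$. The two lake arcs of $D$ are joined in $\partial D$ by two paths. A path that uses one bridge of this edge uses all of them, because the intermediate islands have their shores in $v$ and $w$. So only one of the two paths contains bridges. The other is a single island arc $\delta$ from $u$ to $u'$.

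By Lemma 6(1), the curve $\gamma_0$ crosses $\delta$. By $(**)$, one lake arc of $D$ lies on $b$, and hence in the main part of $D$. So $D$ is not isolated, a contradiction.

*Case 2: $D$ runs along no bridge.* Each island arc of $D$ joins two distinct lakes. By Lemma 6(1) and $(**)$, each is a short side of a strip joining $a$ to $b$. The strips joining $a$ to $b$ cut the annulus containing $D$ into discs, and each of these discs has exactly two of their short sides on its boundary. Hence $D$ has two island arcs and meets exactly two lakes.

The other two lakes are adjacent to a common bridge, which misses $D$. So they lie on the same side of $D$, again a contradiction. ∎

### 3.3. Proof of Theorem 1

By Lemmas 5 and 6, the handle decomposition of $(N,\gamma)$ satisfies the hypotheses of Lemma 3. By Lemmas 6 and 7, pieces with four regions occur only in the $c(M)$ balls with four lakes, at most one in each. Thus $c(N,\gamma)\le c(M)$.

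Lemma 1 gives the opposite inequality. Applied to a minimal spine of $(N,\gamma)$, it also gives a minimal spine of $M$ that meets each annulus in one core circle. ∎

## §4. Lower bound for closed manifolds

In this section $M$ and $T_1,\dots,T_m$ are as in Theorem 2. Let $N$ be the disjoint union of the pieces $N_i$; it is irreducible. Call the two sides of each torus $+$ and $-$. For $s=\pm$, let $T_j^s\subset\partial N$ be the copy of $T_j$ on the side $s$.

### 4.1. The dual spine of a normal surface

The manifold $M$ is irreducible and has infinite fundamental group. By [14], it has a one-vertex triangulation with $c(M)$ tetrahedra. Isotope $S=T_1\cup\dots\cup T_m$ into normal position. Let $L$ be a small vertex-linking sphere, and let $N^\circ$ be $N$ with the open ball bounded by $L$ removed.

The triangulation induces a cell decomposition of $N^\circ$. The edges are cut into *segments*. Each triangle is cut into *rectangles* and one *hexagon*. Each tetrahedron is cut into *slabs*, which lie between parallel normal discs of $S\cup L$, together with:

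- one *central cell*, if it contains no quadrilaterals;
- two *prisms*, if it contains quadrilaterals.

The dual spine $Q$ of $N^\circ$ is defined cell by cell.

| Cell | Intersection with $Q$ |
|---|---|
| segment | its midpoint |
| rectangle | an arc joining the midpoints of its two segments |
| hexagon | a tripod joining the midpoints of its three segments |
| slab | a disc parallel to its two normal discs |
| prism | tripod $\times\,I$, joining the tripods of its two hexagons |
| central cell | the cone over $K_4$ |

The polyhedron $Q$ is simple. It has one vertex for each tetrahedron without quadrilaterals. The manifold $N^\circ$ is the mapping cylinder of the natural projection $\pi:\partial N^\circ\to Q$. Over the nonsingular part of $Q$, this projection is a double covering.

### 4.2. Curves in the tori

We colour each cell of $S$ by one of the two sides, $+$ or $-$, of the torus containing it.

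- A normal arc cuts off a corner of a triangle. Its colour is the side facing that corner.
- A normal triangle cuts off a corner of a tetrahedron. Its colour is the side facing that corner, which is also the colour of its three arcs.
- Orient the edges of the triangulation arbitrarily. A point of $S$ on an edge is coloured by the side facing the initial point of the edge.
- Let $q_1,\dots,q_k$ be the quadrilaterals in a tetrahedron, in order. For $l\ne(k+1)/2$, the colour of $q_l$ is the side facing the middle of this stack. If $k$ is odd, the *middle quadrilateral* $q_{(k+1)/2}$ may be given either colour.

Opposite arcs of a quadrilateral have the same colour, and adjacent arcs have different colours.

Define a graph $\Gamma_j^s\subset T_j$. Its nodes are the centres of the cells of colour $s$. Its edges are those edges of the barycentric subdivision that join a node to a node and have exactly one end at the midpoint of an arc. The graphs $\Gamma_j^+$ and $\Gamma_j^-$ are disjoint. The centre of a quadrilateral has valence two. Let $r_j^s$ be the rank of the image of $H_1(\Gamma_j^s)$ in $H_1(T_j)$.

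**Lemma 8.** $r_j^++r_j^-=2$.

*Proof.* Let $H^s$ be the subcomplex of the barycentric subdivision of $T_j$ formed by the simplices whose vertices all have colour $s$. An edge of $H^s$ not in $\Gamma_j^s$ joins the centre of a normal disc to a corner of that disc. One of the two arcs at this corner has colour $s$. So the edge is a side of a triangle of $H^s$ whose other two sides lie in $\Gamma_j^s$. Hence $H^s$ and $\Gamma_j^s$ have the same image in homology.

The complexes $H^+$ and $H^-$ have regular neighbourhoods that are complementary subsurfaces of $T_j$. If their common boundary contains an essential curve, both images have rank one. Otherwise one subsurface has a component of genus one, and the other lies in a union of discs. ∎

**Lemma 9.** *If all middle quadrilaterals of $T_j$ have colour $s$, then $r_j^s\ge1$.*

*Proof.* Let $G\subset T_j^{-s}$ be the preimage under $\pi$ of the singular set of $Q$. It passes through the midpoints of those arcs that have a hexagon on the side $-s$. These arcs have colour $s$.

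Between them, $G$ passes through normal discs that have a prism or a central cell on the side $-s$. A triangle of this kind has colour $s$. So does a quadrilateral of this kind: either its side $s$ faces the middle of its stack, or it is alone in the stack and is a middle quadrilateral. Thus $G$ may be regarded as a subgraph of $\Gamma_j^s$.

Suppose that $r_j^s=0$. Then $T_j^{-s}\setminus G$ has a component $Z$ of genus one. It covers a nonsingular component of $Q$. The part of $N^\circ$ over a compact core of this component is an $I$-bundle $W$. The horizontal boundary of $W$ is either a core of $Z$, or the union of a core of $Z$ with another surface of genus one. In the second case that surface lies in another torus of $\partial N$.

In both cases, each boundary circle of the horizontal boundary bounds its own complementary disc in $\partial N$. So each annulus of the vertical boundary, together with two such discs, forms a sphere. Since $N$ is irreducible, this sphere cuts off a ball on the side away from $W$. Adding these balls to $W$ shows that the piece containing $T_j^{-s}$ is an $I$-bundle over a closed surface. This contradicts the hypothesis of Theorem 2. ∎

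**Lemma 10.** *The middle quadrilaterals can be coloured so that, for every $j$, there are essential simple closed curves $\gamma_j^+\subset\Gamma_j^+$ and $\gamma_j^-\subset\Gamma_j^-$. These two curves are isotopic in $T_j$.*

*Proof.* The choices on different tori are independent, so fix $j$. Start with all middle quadrilaterals of $T_j$ coloured $+$, and change their colours one at a time. By Lemmas 8 and 9, we have $r_j^+\ge1$ at the start and $r_j^+\le1$ at the end.

Each step removes a node of valence two from $\Gamma_j^+$, so it decreases $r_j^+$ by at most one. Hence at some moment $r_j^+=1$, and then $r_j^-=1$ too. Each of the two graphs then contains an essential simple closed curve. These curves are disjoint, and therefore isotopic. ∎

### 4.3. Proof of Theorem 2

Take the colouring and the curves of Lemma 10, and let $\alpha_j=\gamma_j^+$. Draw $\gamma_j^s$ on the copy $T_j^s$, and let $\gamma\subset\partial N$ be the union of all these curves. Up to isotopy, $(N,\gamma)$ is the disjoint union of the $(N_i,\gamma_i)$.

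Let $Q'$ be the union of $Q$ with the mapping cylinder of $\pi|_\gamma$. Then $N^\circ$ collapses onto $Q'$. New vertices appear where $\pi(\gamma)$ crosses itself or a triple line of $Q$. We locate these points cell by cell.

- **Segments.** The midpoint of a segment is the image of its two endpoints. At most one of them is coloured by the side facing the segment. So $\pi(\gamma)$ passes through the midpoint at most once.
- **Rectangles and triangular slabs.** Only the arc or triangle farther from the corner is coloured by the side facing the cell. So these cells contain no double points.
- **Hexagons and central cells.** No arc or triangle is coloured by the side facing such a cell. So $\pi(\gamma)$ misses their interiors. For the same reason, no triangle contributes to a prism.
- **Stacks of quadrilaterals.** Let $C_0,\dots,C_k$ be the consecutive cells separated by $q_1,\dots,q_k$, where $C_0$ and $C_k$ are the prisms. There is an index $t$ such that $q_l$ is coloured by the side facing $C_l$ for $l\le t$, and by the side facing $C_{l-1}$ for $l>t$. Each quadrilateral contains at most one arc of $\gamma$. Thus only $C_t$ can receive two arcs, or be a prism that receives one. In the first case the arcs cross each other once. In the second case the arc crosses the triple line once.

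So $Q'$ is almost simple. It has at most one vertex in each tetrahedron with quadrilaterals, and exactly one in each of the other tetrahedra. Altogether it has at most $c(M)$ vertices.

Now put back the ball bounded by $L$. Some nonsingular point of $Q'$ has the complementary region containing this ball on exactly one side. Removing a small open disc around that point gives a spine of $(N,\gamma)$ with no additional vertices. Therefore
$$\sum_i c(N_i,\gamma_i)\le c(M).$$

The manifold $M_\alpha$ is irreducible, because the curves $\alpha_j$ are homotopically nontrivial in $M$. It contains an incompressible torus, so it is not a solid torus, and hence its boundary is incompressible. The annuli $T_j\cap M_\alpha$ are incompressible. A boundary compressible one would be parallel into $\partial M_\alpha$, and then some $N_i$ would be a solid torus. So these annuli are essential. Splitting $M_\alpha$ along them gives $(N,\gamma)$, and Theorem 1 yields
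$$c(M_\alpha)=\sum_i c(N_i,\gamma_i).$$

Finally, attach meridian discs of the filling solid tori to a minimal spine of $(N_i,\gamma_i)$. This creates no vertices and gives a spine of $N_i(\alpha)$ with finitely many balls removed. Hence $c(N_i(\alpha))\le c(N_i,\gamma_i)$. ∎

### 4.4. What remains of the conjecture

Theorem 2 gives an almost simple polyhedron in $M$ with at most $c(M)$ vertices that meets each $T_j$ in one circle. Its complement consists of open solid tori. To obtain a spine of $M$ meeting the tori in $\theta$-curves, one has to cut these solid tori by meridian discs, and then merge the resulting balls. Each disc must pass over the tori in the direction transverse to the chosen circles, and this creates vertices.

Our argument does not show that all these vertices can be paid for. So Conjecture 5 of [1] for closed manifolds is not settled by it. Theorem 2 also excludes torus bundles cut along a fibre, since Lemma 9 fails for $I$-bundles.
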